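\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
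\title[Twisted endomorphisms of affine varieties]{The optimal algebraicity bound for twisted endomorphisms of affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abboud and Xie showed that the first dynamical degree of a twisted endomorphism of a smooth affine variety of dimension $d\geq 3$ in characteristic zero is algebraic of degree at most $(d-1)^2$ when $\lambda_1^2>\lambda_2$. They predicted that the optimal bound is $d$.
We prove this for all affine varieties over all fields, and we determine the numbers that occur: they are exactly the Perron numbers of degree at most $d$.
We also bound the Galois conjugates of $\lambda_1$ in terms of the higher dynamical degrees.
It follows that the largest dynamical degree of an automorphism of an affine threefold is $1$ or a Pisot number of degree at most three.
Without the hypothesis $\lambda_1^2>\lambda_2$, both bounds $d$ and $(d-1)^2$ fail in every dimension $d\geq3$.
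\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X_0=\spec R$ be an affine variety of dimension $d\geq2$ over a field $K$, so that $R$ is a finitely generated $K$-algebra and a domain.
In the terminology of Abboud and Xie \cite{AX}, a \emph{dominant twisted endomorphism} $f_\tau:X_0\to X_0$ is given by an injective ring homomorphism $R\to R$ which restricts to a finite endomorphism $\tau^*$ of $K$.
Ordinary endomorphisms are the case $\tau=\mathrm{id}$. Twisted ones appear on the generic fibers of invariant fibrations.
If $H$ is an ample divisor on a projective model of $X_0$, the dynamical degrees are
\begin{equation}\label{eq:def}
\lambda_j(f_\tau)=\lim_{n\to\infty}\deg_j(f_\tau^n)^{1/n},\qquad \deg_j(f_\tau^n)=\bigl((f_\tau^n)^*H\bigr)^j\cdot H^{d-j}.
\end{equation}
By \cite[\S3]{AX} these limits exist, are at least $1$, do not depend on the polarized model, and form a log-concave sequence with $\lambda_0=1$.
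In particular $\lambda_1^2\geq\lambda_2$.
This paper determines the possible values of $\lambda_1$ when this inequality is strict.

\subsection{The optimal bound}
The first dynamical degree of a rational map can be transcendental \cite{BDJ}, and so can the second dynamical degree of a polynomial map \cite{Shao}.
The first dynamical degree of an endomorphism of an affine variety is more constrained.
It is an algebraic integer of degree at most two for the affine plane, by Favre and Jonsson \cite{FJ07}, and for all normal affine surfaces, by Abboud \cite{Abb}.
Dang and Favre \cite{DF} proved that it is an algebraic number of degree at most $d$ for proper polynomial maps of $\A^d$ with $\lambda_1^2>\lambda_2$, in characteristic zero.

The closest earlier result is \cite[Theorem C]{AX}.
It states that if $X_0$ is smooth, $K$ has characteristic zero and $\lambda_1^2>\lambda_2$, then $\lambda_1(f_\tau)$ is an algebraic number, of degree at most $(d-1)^2$ when $d\geq3$.
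It gives the bound $d$ when $d\leq2$ or when the quasi-Albanese variety of $X_0$ is trivial.
Abboud and Xie conclude their paper with the prediction that the optimal bound is $d$ in all cases.

We prove this prediction, with no assumption on the field or on the singularities.
Recall that a \emph{Perron number} is a real algebraic integer $\lambda>1$ whose other Galois conjugates have modulus less than $\lambda$. It is a \emph{Pisot number} if they have modulus less than $1$.

\begin{bigthm}\label{thm:A}
Let $X_0$ be an affine variety of dimension $d\geq2$ over any field, and let $f_\tau$ be a dominant twisted endomorphism of $X_0$ with $\lambda_1(f_\tau)^2>\lambda_2(f_\tau)$.
Then $\lambda_1(f_\tau)$ is a Perron number of degree $r\leq d$.
Moreover, if $\alpha_1=\lambda_1(f_\tau),\alpha_2,\dots,\alpha_r$ are its Galois conjugates in order of non-increasing modulus, then
\begin{equation}\label{eq:conjugates}
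|\alpha_1\cdots\alpha_j|\leq\lambda_j(f_\tau)\qquad\text{for }1\leq j\leq r.
\end{equation}
\end{bigthm}

Thus $\lambda_1$ is a Pisot number whenever $\lambda_1>\lambda_2$.
A restriction of Perron type was anticipated, for affine space, by Blanc and van Santen \cite{BvS}.
The next statement shows that Theorem \ref{thm:A} is optimal, and that its hypothesis is needed.

\begin{bigthm}\label{thm:B}
Let $K$ be a field and let $d\geq2$.
\begin{enumerate}
\item The numbers $\lambda_1(f_\tau)$, for $f_\tau$ as in Theorem \ref{thm:A} on an affine $K$-variety of dimension $d$, are exactly the Perron numbers of degree at most $d$. Those of degree $d$ are attained with equality throughout \eqref{eq:conjugates}.
\item If $d\geq3$, there is an endomorphism of $\G_m^d$ with $\lambda_1^2=\lambda_2$ for which $\lambda_1$ has degree $d(d-1)$.
\end{enumerate}
\end{bigthm}

We do not determine the possible values of $\lambda_1$ in the resonant case $\lambda_1^2=\lambda_2$; see Remark \ref{rmq:open}.
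For automorphisms of threefolds, however, Theorem \ref{thm:A} gives an unconditional statement. It extends and refines \cite[Corollary 3]{DF}, which concerns $\A^3$.

\begin{bigcor}\label{cor:C}
Let $f_\tau$ be a twisted automorphism of an affine threefold over any field.
Then $\max(\lambda_1,\lambda_2)$ is $1$ or a Pisot number of degree at most $3$, and it is a unit if its degree is $3$.
Both $\lambda_1$ and $\lambda_2$ are algebraic integers of degree at most $6$.
\end{bigcor}

\subsection{Eigenvaluations}
The proof in \cite{AX} is an induction along the Iitaka and quasi-Albanese fibrations. The factor $(d-1)^2$ comes from the N\'eron--Severi group of an abelian quotient.
We avoid this induction by constructing eigenvaluations on every affine variety.

\begin{thm}\label{thm:eigen-intro}
In the setting of Theorem \ref{thm:A}, suppose that $K$ is algebraically closed, and put $\lambda=\lambda_1(f_\tau)$.
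There is a nonempty finite set of real valuations of $K(X_0)$, centered at infinity, which is permuted by $\lambda^{-1}(f_\tau)_*$.
The value group of each of them spans, over $\Q$, a one-dimensional $\Q(\lambda)$-subspace of $\R$.
\end{thm}

One cannot ask for a fixed valuation, as the map $(x,y)\mapsto(x^{-2},y)$ on $\G_m\times\A^1$ shows.

The argument has three steps.
First, the finitely many boundary divisors of one compactification produce finitely many limit valuations, and these are permuted.
If $k$ is the order of the permutation, Abhyankar's inequality bounds the degree of $\lambda^k$, as in \cite{DF,AX}.
Second, we find a monomial valuation whose whole orbit stays close to an eigenvaluation and obeys an exact linear recurrence.
This replaces the local normal forms used on surfaces in \cite{FJ07,FJ11,Abb}, and shows that $\lambda^k$ is a Perron number.
Third, we prove that $\Q(\lambda^k)=\Q(\lambda)$. A second conjugate of $\lambda$ over $\Q(\lambda^k)$ would give an eigenform on divisors which contradicts the spectral gap.

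\subsection*{Organization of the paper}
Notation is fixed in \S\ref{sec:def}, and \S\ref{sec:siu} contains the spectral gap estimate.
The three steps are carried out in \S\ref{sec:eigen}, \S\ref{sec:local} and \S\S\ref{sec:forms}--\ref{sec:proofs}.
The examples and the application to threefolds are at the end of \S\ref{sec:proofs}.

\section{Definitions}\label{sec:def}

We write $f$ for $f_\tau$, $L$ for the fraction field of $R$, and $\phi:L\to L$ for the pullback by $f$. The extension $L/\phi(L)$ is finite.
We abbreviate $\lambda_j(f)$ to $\lambda_j$ and $\lambda_1$ to $\lambda$.
Fix generators $x_1,\dots,x_N$ of $R$.
Let $X$ be the normalization of the closure of $X_0$ in $\P^N$, and let $H$ be the pullback to $X$ of the hyperplane at infinity. It is an ample divisor.

\subsection{Base change}

\begin{lemme}\label{lem:base}
There is a dominant twisted endomorphism of an affine variety of dimension $d$ over $\overline K$ with the same dynamical degrees as $f$.
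\end{lemme}
\begin{proof}
Extend $\phi$ to an automorphism of an algebraic closure $\overline L$ of $L$.
It preserves the algebraic closure $\overline K\subset\overline L$ of $K$, hence maps $R_1=\overline K[x_1,\dots,x_N]\subset\overline L$ into itself.
The variety $\spec R_1$ is a reduced irreducible component of $(X_0)_{\overline K}$.
For a projective model $Y$ of $L$, the components of $Y_{\overline K}$ are conjugate over $K$, and their number and common multiplicity depend only on $L/K$.
So passing to one component divides all the intersection numbers in \eqref{eq:def} by the same constant.
\end{proof}

Until the end of \S\ref{subsec:proofA} we assume that $K$ is algebraically closed. Then $\phi(K)=K$.

\subsection{Cartier $b$-divisors and valuations}\label{subsec:bdiv}
A \emph{model} is a normal projective variety with a birational morphism to $X$.
Let $\cC$ be the direct limit, over all models, of the spaces of $\Q$-Cartier divisors, and put $\cC_\R=\cC\otimes\R$.
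Intersection numbers and the notions of effective, nef, big and pseudoeffective divisor make sense in $\cC_\R$.
The pullback $f^*$ acts on $\cC$ and preserves these four notions, since twisting by an automorphism of $K$ does not affect them \cite[\S2 and \S4.1]{AX}.

A \emph{valuation} is a real valuation of $L$ which is trivial on $K$.
For $D\in\cC$, we let $v(D)$ be the value of $v$ on a local equation of $D$ at the center of $v$, on a model where $D$ is defined.
We set $f_*v=v\circ\phi$, so that $(f_*v)(D)=v(f^*D)$.
We write $D\leq D'$ if $D'-D$ is effective, or equivalently if $v(D)\leq v(D')$ for all $v$.
Two standard facts will be used.
\begin{itemize}
\item For $D,D'\in\cC$ there are $D\wedge D'$ and $D\vee D'$ in $\cC$ on which every $v$ takes the values $\min(v(D),v(D'))$ and $\max(v(D),v(D'))$. For integral divisors, $D\wedge D'$ is obtained by blowing up the fractional ideal $\OO(-D)+\OO(-D')$.
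\item The function $v\mapsto v(D)$ is continuous for pointwise convergence on $L^*$. Indeed, $\cC$ is spanned by divisors $D$ which are very ample on some model, and for these $v(D)=\max_i(-v(P_i))$, where $(P_i)$ is a basis of $H^0(D)\subset L$.
\end{itemize}

We have $v(H)=\max(0,-v(x_1),\dots,-v(x_N))$. We say that $v$ is \emph{centered at infinity} if $v(H)>0$.
The space of divisors at infinity is
\[
\cC_\infty=\{D\in\cC:\ -cH\leq D\leq cH\text{ for some }c>0\}.
\]
Each $\phi(x_i)$ is a polynomial in $x_1,\dots,x_N$, so $f^*H\leq cH$ for some $c$. Hence $f^*\cC_\infty\subset\cC_\infty$.

\subsection{A seminorm}
Write $D\preceq D'$ if $D'-D$ is pseudoeffective. For $D\in\cC_\R$ put
\[
\deg D=D\cdot H^{d-1},\qquad \|D\|=\min\{t\geq0:\ -tH\preceq D\preceq tH\}.
\]
This is a seminorm, because $H$ is big on every model, and
\begin{equation}\label{eq:norm}
|\deg D|\leq (H^d)\,\|D\|,\qquad \|f^*D\|\leq\|f^*H\|\,\|D\|.
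\end{equation}
If $D\in\cC$ and $t>\|D\|$ is rational, then $tH\pm D$ are big, hence $\Q$-linearly equivalent to effective divisors.
For a valuation $v$, let $T(v)\in[0,\infty]$ be the least constant such that
\[
v(B)\leq T(v)\,\|B\|\qquad\text{for every effective }B\in\cC.
\]

\section{Siu's inequality and degree growth}\label{sec:siu}

From now until the end of \S\ref{subsec:proofA} we assume $\lambda^2>\lambda_2$, and we fix $\mu$ with $\sqrt{\lambda_2}<\mu<\lambda$.

The asymptotics of $\deg_1(f^n)$ under this hypothesis are due to Boucksom, Favre and Jonsson \cite{BFJ} for surfaces and to Dang and Favre \cite{DF} in higher dimension.
They were extended to twisted maps in characteristic zero in \cite{AX}, and to ordinary maps in any characteristic by Hu \cite{Hu}.
We need twisted maps in any characteristic, together with an estimate for $\|\cdot\|$.
We therefore give a direct proof, in the spirit of Xie's recursive inequalities \cite{Xie}.

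It rests on Siu's inequality \cite[Theorem 2.2.15]{Laz}, which holds in any characteristic (see also \cite{Dang}):
\emph{if $M$ and $B$ are nef $\R$-divisors on a projective variety of dimension $d$ and $M^d>d\,M^{d-1}\cdot B$, then $M-B$ is big.}

\begin{lemme}\label{lem:siu}
For every $c>0$ there is $C>0$ with the following property. If $D=A-B$, where $A,B\in\cC_\R$ are nef and $A,B\preceq cH$, then
\[
\|(f^n)^*D\|\leq C\bigl(|\deg (f^n)^*D|+\mu^n\bigr)\qquad\text{for all }n\geq0.
\]
\end{lemme}
\begin{proof}
Put $A_n=(f^n)^*A$ and $B_n=(f^n)^*B$.
Log-concavity gives $\lambda_j\leq\lambda_2^{j/2}<\mu^j$ for $j\geq2$. So there is $C_1$, independent of $A$, $B$ and $n$, with
\[
A_n^j\cdot B_n\cdot H^{d-1-j}\leq c^{j+1}\deg_{j+1}(f^n)\leq C_1\mu^{(j+1)n}\qquad(1\leq j\leq d-1).
\]
Let $t\geq\mu^n$ and $M=A_n+tH$. Expanding the products gives
\[
M^d\geq t^dH^d+d\,t^{d-1}\deg A_n,\qquad M^{d-1}\cdot B_n\leq t^{d-1}\bigl(\deg B_n+2^{d-1}C_1\mu^n\bigr).
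\]
By Siu's inequality, $tH+(f^n)^*D$ is big as soon as $t\,H^d>d\,|\deg(f^n)^*D|+d\,2^{d-1}C_1\mu^n$.
Exchanging $A$ and $B$ gives the same for $tH-(f^n)^*D$.
\end{proof}

\begin{prop}\label{prop:gap}
For every $D\in\cC_\R$ the limit $\ell(D)=\lim_n\lambda^{-n}\deg(f^n)^*D$ exists. The linear form $\ell$ has the following properties.
\begin{enumerate}
\item $\ell(H)>0$, $|\ell(D)|\leq\ell(H)\|D\|$, and $\ell(f^*D)=\lambda\,\ell(D)$.
\item If $\ell(D)=0$, then $\|(f^n)^*D\|=O(\mu^n)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\delta_n=\deg_1(f^n)$ and $r_n=\delta_n^{-1}\deg(f^n)^*D$. Then $|r_n|\leq\|D\|$.
Since $D$ is a difference of nef divisors, Lemma \ref{lem:siu} applies to all the divisors $D-r_nH$ with the same $c$.
As $\deg(f^n)^*(D-r_nH)=0$, it gives $\|(f^n)^*(D-r_nH)\|=O(\mu^n)$.
Pull back once more and use \eqref{eq:norm} to get
\begin{equation}\label{eq:cauchy}
|r_{n+1}-r_n|\,\delta_{n+1}=\bigl|\deg(f^{n+1})^*(D-r_nH)\bigr|=O(\mu^n).
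\end{equation}
Since $\delta_n^{1/n}\to\lambda>\mu$, the sequence $r_n$ converges exponentially fast.

For $D=f^*H$ we have $r_n=\delta_{n+1}/\delta_n$, and the limit can only be $\lambda$.
Exponential convergence then shows that $\lambda^{-n}\delta_n$ has a finite positive limit.
So $\ell(D)=\ell(H)\lim r_n$ exists for every $D$, and (1) follows.

If $\ell(D)=0$, then $r_n\to0$, and summing \eqref{eq:cauchy} gives $r_n=O(\mu^n\lambda^{-n})$.
Hence $\deg(f^n)^*D=O(\mu^n)$, and (2) follows from Lemma \ref{lem:siu}.
\end{proof}

\section{Construction of eigenvaluations}\label{sec:eigen}

\begin{lemme}\label{lem:separate}
Let $w_0,\dots,w_m$ be pairwise non-proportional valuations centered at infinity.
There is an effective $B\in\cC_\infty$ with $w_0(B)>0$ and $w_i(B)=0$ for $i\geq1$.
In particular, the $w_i$ define linearly independent forms on $\cC_\infty$.
\end{lemme}
\begin{proof}
Rescale so that $w_i(H)=1$ for all $i$.
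For $i\geq1$, choose $P_i\in L^*$ and $t_i\in\Q$ with $w_0(P_i)>t_i>w_i(P_i)$.
Take $B=H\wedge\bigwedge_{i\geq1}\bigl((\div P_i-t_iH)\vee0\bigr)$.
\end{proof}

\begin{prop}\label{prop:eigen}
There are pairwise non-proportional valuations $v_1,\dots,v_m$ centered at infinity, with $m\geq1$, such that:
\begin{enumerate}
\item $\ell=v_1+\dots+v_m$ on $\cC_\infty$;
\item $T(v_i)<\infty$ for all $i$;
\item $\lambda^{-1}f_*$ permutes $v_1,\dots,v_m$.
\end{enumerate}
\end{prop}
\begin{proof}
For a prime divisor $E$ of $X$, put $w_E=(E\cdot H^{d-1})\ord_E$.
The projection formula gives $\deg D=\sum_Ew_E(D)$ for all $D\in\cC$.
Let $\mathcal E$ be the finite set of components of $H$. Then
\[
\sum_{E\in\mathcal E}w_E(D)=\deg D\quad(D\in\cC_\infty),\qquad \sum_{E\in\mathcal E}w_E(B)\leq\deg B\quad(B\geq0).
\]
Every element of $\cC$ is a difference of effective ones.
By Proposition \ref{prop:gap}, the sequence $\lambda^{-n}w_E((f^n)^*D)$ is therefore bounded for each $D\in\cC$, and in particular for $D=\div P$ with $P\in L^*$.

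Fix a nonprincipal ultrafilter on the positive integers, and let $w_E^\infty$ be the pointwise limit of $\lambda^{-n}f^n_*w_E$ along it.
This is a valuation, possibly trivial.
By the continuity of $v\mapsto v(D)$ and the inclusion $f^*\cC_\infty\subset\cC_\infty$,
\[
\sum_{E\in\mathcal E}w_E^\infty(D)=\ell(D)\quad(D\in\cC_\infty),\qquad \sum_{E\in\mathcal E}w_E^\infty(B)\leq\ell(B)\leq\ell(H)\|B\|\quad(B\geq0).
\]
Discard the $w_E^\infty$ with $w_E^\infty(H)=0$, which vanish on $\cC_\infty$. Among the others, add together those which are proportional.
This gives $v_1,\dots,v_m$ satisfying (1) and (2), and $m\geq1$ because $\ell(H)>0$.

The identity $\ell\circ f^*=\lambda\ell$ now reads $\sum_if_*v_i=\lambda\sum_iv_i$ on $\cC_\infty$.
By Lemma \ref{lem:separate}, each $v_j$ is proportional to some $f_*v_i$.
There are $m$ valuations on each side, so this matching is a bijection. Comparing coefficients gives (3).
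\end{proof}

Fix $k\geq1$ such that $f^k_*v_i=\lambda^kv_i$ for all $i$, and set
\[
g=f^k,\qquad\psi=\phi^k,\qquad\beta=\lambda^k,\qquad F=\Q(\beta).
\]

\section{Dynamics near an eigenvaluation}\label{sec:local}

Let $v$ be one of the $v_i$, and let $\Gamma\subset\R$ be the $\Q$-span of its value group.
Let $r=\dim_\Q\Gamma\geq1$, and let $s$ be the transcendence degree over $K$ of the residue field of $v$.
Abhyankar's inequality gives $r+s\leq d$.
Since $v(\psi P)=\beta v(P)$, we have $\beta\Gamma\subset\Gamma$. So $\beta$ is algebraic and $\Gamma$ is an $F$-vector space.

Choose $P_1,\dots,P_r\in L^*$ whose values form a basis of $\Gamma$, and define $A=(a_{ij})\in M_r(\Q)$ by
\[
v(\psi P_i)=\sum_ja_{ij}\,v(P_j).
\]
The eigenvalues of $A$ are the conjugates of $\beta$, each with multiplicity $\dim_F\Gamma$.
Choose also $u=(u_1,\dots,u_s)$ in $L^*$, of value zero, whose residues form a transcendence basis of the residue field. Then $v$ is trivial on $K(u)$.

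\subsection{Linearization}
The map $g_*$ is linear near $v$, provided that one stays among the valuations which are trivial on $K(u)$.

\begin{lemme}\label{lem:linear}
There is a finite set $\cS\subset L^*$ on which $v$ is positive, with the following property.
If a valuation $\nu$ is trivial on $K(u)$ and positive on $\cS$, then $g_*\nu$ is trivial on $K(u)$, and
\[
\nu(\psi P_i)=\sum_ja_{ij}\,\nu(P_j)\qquad(1\leq i\leq r).
\]
\end{lemme}
\begin{proof}
We impose finitely many conditions $\nu(h)>0$, with $h\in L$ and $v(h)>0$. A condition with $h=0$ is vacuous. Throughout, $\nu$ is trivial on $K(u)$.

Let $Q\in L^*$ satisfy $v(Q)=0$.
Its residue is nonzero and algebraic over $K(u)$. So there is a monic polynomial $M\in K(u)[t]$ with $M(0)\neq0$ and $v(M(Q))>0$.
If $\nu(Q)\neq0$, then $\nu(M(Q))\leq0$.
Hence the single condition $\nu(M(Q))>0$ forces $\nu(Q)=0$.
Apply this to $Q=(\psi P_i)^q\prod_jP_j^{-qa_{ij}}$, where $q$ is a common denominator of the $a_{ij}$. This gives the displayed equalities.

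Next put $u'=\psi(u)$. Since $v\circ\psi=\beta v$, the valuation $v$ is trivial on $K(u')$. The residues of $u'_1,\dots,u'_s$ therefore form another transcendence basis.
For each $j$, choose $M_j\in K[u'][t]$, with leading coefficient $c_j\neq0$, such that $v(M_j(u_j))>0$.
Impose $\nu(M_j(u_j))>0$ and, by the previous paragraph, $\nu(u'_j)=\nu(c_j)=0$ for all $j$.
Then the $\nu$-residues of the $u_j$ are algebraic over the field generated over $K$ by the $\nu$-residues of the $u'_j$.
The former are algebraically independent, hence so are the latter.
Thus $\nu$ is trivial on $K(u')=\psi(K(u))$.
\end{proof}

\subsection{Monomial approximation}
We call a valuation \emph{toric} if, for some $e\geq1$, its value group is isomorphic to $\Z^e$ and its residue field has transcendence degree $d-e$ over $K$.
The next lemma adapts the retraction onto monomial valuations of Jonsson and Musta\c{t}\u{a} \cite{JM}.
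In place of resolution of singularities we use de Jong's theorem \cite[Theorem 4.1]{dJ}:
\emph{for a projective variety $Y$ and a proper closed subset $Z$, there is a generically finite surjective morphism $Y'\to Y$, with $Y'$ a smooth projective variety, such that the preimage of $Z$ is contained in a strict normal crossings divisor.}

\begin{lemme}\label{lem:approx}
Let $D_1,\dots,D_p\in\cC$ and $\varepsilon>0$. There is a toric valuation $\nu$ such that:
\begin{enumerate}
\item $\nu$ is trivial on $K(u)$, and $\nu(P_1),\dots,\nu(P_r)$ are linearly independent over $\Q$;
\item $|\nu(D_j)-v(D_j)|<\varepsilon$ for all $j$;
\item $T(\nu)\leq T(v)$.
\end{enumerate}
\end{lemme}
\begin{proof}
Take a model $Y$ on which the $D_j$ are defined and the $u_j$ are morphisms to $\P^1$.
Choose $Y'\to Y$ as above, so that the pullbacks of the $D_j$ and of the $\div P_i$ are supported on a strict normal crossings divisor.
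Extend $v$ to a valuation $v'$ of $K(Y')$, with center $\xi\in Y'$.
Choose regular parameters $z_1,\dots,z_e$ of $\OO_\xi$ which include equations of the components of that divisor through $\xi$.

Let $b_1,\dots,b_e$ be real numbers, linearly independent over $\Q$, with $0<b_a\leq v'(z_a)$.
Let $\nu'$ be the monomial valuation at $\xi$ with $\nu'(z_a)=b_a$.
Its value group is $\bigoplus\Z b_a$ and its residue field is that of $\xi$.
Its restriction $\nu$ to $L$ is thus toric, as $K(Y')/L$ is finite.

Each $u_j$ is a morphism to $\P^1$ of value zero, so it lies in $\OO_\xi$. Every nonzero element of $K[u]$ has $v'$-value zero, so it is a unit of $\OO_\xi$. Hence $\nu$ is trivial on $K(u)$.
Each $P_i$ is a unit times a monomial in the $z_a$. The exponent vectors are independent because the $v(P_i)$ are. This proves (1).
The $D_j$ also have monomial equations at $\xi$, so (2) holds if the $b_a$ are close enough to the $v'(z_a)$.

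Any $h\in\OO_\xi$ lies in the ideal generated by the monomials of $\nu'$-value at least $\nu'(h)$. Therefore $\nu'\leq v'$ on $\OO_\xi$, and $\nu(B')\leq v(B')$ for every effective $\Q$-Cartier divisor $B'$ on $X$.
Now let $B\in\cC$ be effective and let $t>\|B\|$ be rational.
Since $tH-B$ is big, there is $B'\geq B$ which is $\Q$-linearly equivalent to $tH$. Such a $B'$ is defined on $X$.
So $\nu(B)\leq\nu(B')\leq v(B')\leq t\,T(v)$, which proves (3).
\end{proof}

\subsection{An orbit in the linear region}

\begin{prop}\label{prop:trap}
There is a toric valuation $\nu$ such that $\nu(P_1),\dots,\nu(P_r)$ are linearly independent over $\Q$ and
\begin{equation}\label{eq:recurrence}
\nu(\psi^{n+1}P_i)=\sum_ja_{ij}\,\nu(\psi^nP_j)\qquad\text{for all }n\geq0\text{ and all }i.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:separate}, there is an effective $B_0\in\cC_\infty$ on which $v$ is positive and all the other $v_i$ vanish.
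Put
\[
B=B_0\wedge\bigwedge_{h\in\cS}(\div h\vee0).
\]
This divisor has the same properties as $B_0$, and every valuation which is positive on $B$ is positive on $\cS$.

Choose a rational number $\gamma$ with $\mu^k<\gamma<\beta$, and set $D=(\gamma B-g^*B)\vee0$.
Then $0\leq D\leq\gamma B$, so $D\in\cC_\infty$ and $v_i(D)=0$ for $v_i\neq v$.
Also $v(D)=0$, since $v(g^*B)=\beta v(B)$.
Proposition \ref{prop:eigen}(1) gives $\ell(D)=0$. Hence $\|(g^n)^*D\|=O(\mu^{kn})$ by Proposition \ref{prop:gap}.

Let $\nu$ be any valuation with $T(\nu)\leq T(v)$, and put $y_n=\nu((g^n)^*B)$.
The inequality $g^*B\geq\gamma B-D$ gives
\[
y_{n+1}\geq\gamma\,y_n-C\mu^{kn},
\]
with $C$ independent of $\nu$ and $n$.
Choose $n_0$ such that $C\gamma^{-1}\sum_{n\geq n_0}(\mu^k/\gamma)^n<v(B)/2$.
Then
\[
\gamma^{-n}y_n>\gamma^{-n_0}y_{n_0}-v(B)/2\qquad\text{for all }n\geq n_0.
\]

Now apply Lemma \ref{lem:approx} to the divisors $(g^n)^*B$ with $0\leq n\leq n_0$.
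We obtain $\nu$ with $y_n>\beta^nv(B)/2$ for these $n$.
As $\beta>\gamma$, it follows that $y_n>0$ for all $n\geq0$. So every $g^n_*\nu$ is positive on $\cS$.
By Lemma \ref{lem:linear} and induction on $n$, every $g^n_*\nu$ is trivial on $K(u)$, and \eqref{eq:recurrence} holds.
\end{proof}

\subsection{Ramification and higher degrees}
Let $\nu$ be a toric valuation. Choose $z_1,\dots,z_e\in L^*$ whose values form a basis of its value group.
For $Q\in L^*$, define $\mathbf m(Q)\in\Z^e$ by $\nu(Q)=\sum_a\mathbf m_a(Q)\,\nu(z_a)$.
Let $(Q)_\infty=(-\div Q)\vee0$ be the polar divisor of $Q$. It is nef, being the pullback of a point of $\P^1$, or zero.

\begin{lemme}\label{lem:ram}
There is $C>0$ such that, for $1\leq j\leq e$ and $Q_1,\dots,Q_j\in L^*$, every $j\times j$ minor of the matrix with rows $\mathbf m(Q_1),\dots,\mathbf m(Q_j)$ has absolute value at most
\[
C\,(Q_1)_\infty\cdots(Q_j)_\infty\cdot H^{d-j}.
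\]
\end{lemme}
\begin{proof}
Fix $t_1,\dots,t_{d-e}\in L^*$ of value zero with algebraically independent residues.
Consider a nonzero minor $\Delta$, with set of columns $I$.
The values of the $Q_i$ and of the $z_a$ with $a\notin I$ generate a subgroup of index $|\Delta|$ in the value group.
By \cite[Chapter VI, \S10.3]{Bou}, these $e$ functions and the $t_b$ are algebraically independent, and the field $L_0$ which they generate over $K$ has exactly that subgroup as its value group.
Hence $|\Delta|\leq[L:L_0]$.

Now $[L:L_0]$ is the degree of the map $X\dashrightarrow(\P^1)^d$ given by these $d$ functions, that is, the intersection number of their polar divisors.
The finitely many divisors $(z_a)_\infty$ and $(t_b)_\infty$ are all $\preceq cH$ for some $c$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:perron}
The number $\beta$ is a Perron number of degree $r\leq d$, and $\dim_F\Gamma=1$.
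If $\beta_1,\dots,\beta_r$ are its conjugates in order of non-increasing modulus, then $|\beta_1\cdots\beta_j|\leq\lambda_j^k$ for $1\leq j\leq r$.
\end{prop}
\begin{proof}
Take $\nu$ as in Proposition \ref{prop:trap}. Let $M_n$ be the integer $r\times e$ matrix with rows $\mathbf m(\psi^nP_i)$.
Since $A$ is rational and the $\nu(z_a)$ are independent over $\Q$, equation \eqref{eq:recurrence} says that $M_n=A^nM_0$.
The matrix $M_0$ has rank $r$, so it has a rational right inverse $M_0^+$, and
\[
A^n=M_nM_0^+\qquad\text{for all }n\geq0.
\]
The powers of $A$ thus have bounded denominators. So $\Z[A]$ is a finitely generated group, and $\beta$ is an algebraic integer.

Next, $(\psi^nP_i)_\infty=(g^n)^*(P_i)_\infty\preceq c\,(g^n)^*H$ for some $c$ independent of $n$.
By Lemma \ref{lem:ram}, the $j\times j$ minors of $M_n$ are $O(\deg_j(g^n))$. The same then holds for the minors of $A^n$.
Hence the spectral radius of $\bigwedge^jA$ is at most $\lambda_j^k$.

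For $j=1$, this says that all eigenvalues of $A$ have modulus at most $\beta$.
If $r\geq2$, the case $j=2$ and the inequality $\lambda_2^k<\beta^2$ show that only one eigenvalue, counted with multiplicity, has modulus $\beta$.
Thus $\dim_F\Gamma=1$, and the eigenvalues of $A$ are $\beta_1,\dots,\beta_r$.
Finally, $\beta>1$ because $\lambda^2>\lambda_2\geq1$.
\end{proof}

\section{Linear forms at infinity}\label{sec:forms}

A valuation does not factor through numerical equivalence, so it need not be continuous for $\|\cdot\|$ on $\cC_\infty$.
The next proposition shows that, for combinations of the $v_i$, this is the only obstruction.

\begin{prop}\label{prop:continuity}
Let $\Lambda=\sum_ic_iv_i$ with $c_i\in\C$.
Suppose that $\Lambda(D)=0$ for every $D\in\cC_\infty$ with $\|D\|=0$.
Then there is $C>0$ such that $|\Lambda(D)|\leq C\|D\|$ for all $D\in\cC_\infty\otimes\R$.
\end{prop}
\begin{proof}
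By de Jong's theorem, there is a generically finite surjective morphism $X'\to X$ with $X'$ smooth and projective.
Put $L'=K(X')$ and $q=[L':L]$.
Define $\cC'$ for $X'$ as $\cC$ was defined for $X$, and regard $\cC$ as a subspace of $\cC'$ by pullback.
The divisor $H$ is big and nef on $X'$, and defines a seminorm $\|\cdot\|'$ on $\cC'$. On $\cC$ we have $\|\cdot\|'\leq\|\cdot\|$.

\emph{Step 1: the norm map.}
Each valuation $w$ of $L$ has extensions $w^{(1)},\dots,w^{(q)}$ to $L'$, not necessarily distinct, such that $w(\Nm_{L'/L}h)=\sum_jw^{(j)}(h)$ for all $h\in L'^*$.
To obtain them, extend $w$ to a normal closure of $L'/L$ and compose with the $L$-embeddings of $L'$, each repeated according to the inseparable degree.

Let $Z\in\cC'$ be an integral divisor. By the flattening theorem \cite[Th\'eor\`eme 5.2.2]{RG}, there is a model $Y$ of $X$ such that $Z$ is defined on the normalization $\widetilde Y$ of $Y$ in $L'$.
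As $\widetilde Y\to Y$ is finite, $Z$ is principal above the members of an open cover of $Y$. The norms of these local equations define a Cartier divisor $\Nm Z$ on $Y$, with
\[
w(\Nm Z)=\sum_jw^{(j)}(Z)\qquad\text{for all }w.
\]
This formula defines a linear map $\Nm:\cC'\to\cC$. It preserves effective divisors and principal divisors, and it is multiplication by $q$ on $\cC$.
Consequently $\|\Nm Z\|\leq q\|Z\|'$, and
\begin{equation}\label{eq:ext}
0\leq v_i^{(j)}(B)\leq v_i(\Nm B)\leq q\,T(v_i)\,\|B\|'\qquad\text{for all effective }B\in\cC'.
\end{equation}
Put $\Lambda'=q^{-1}\Lambda\circ\Nm=q^{-1}\sum_{i,j}c_iv_i^{(j)}$. This form extends $\Lambda$ to $\cC'$.

\emph{Step 2: divisors on $X'$.}
Let $W$ be the $\Q$-span of the components of $H$ on $X'$. Each $Z\in W$ lies between two multiples of $H$, so $\Nm W\subset\cC_\infty$.
If $Z\in W$ is numerically trivial, then $\|\Nm Z\|=0$, and so $\Lambda'(Z)=0$ by hypothesis.
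Thus $\Lambda'|_W$ is induced by a linear form on the finite-dimensional space $N^1(X')_\R$.
On this space $\|\cdot\|'$ is a norm, because the pseudoeffective cone contains no line. Hence
\begin{equation}\label{eq:W}
|\Lambda'(Z)|\leq C_1\|Z\|'\qquad(Z\in W).
\end{equation}

\emph{Step 3: comparison with $X'$.}
For $Z\in\cC'$, let $Z_{X'}$ be its pushforward to $X'$. It is $\Q$-Cartier, since $X'$ is smooth.
This operation fixes $H$ and all principal divisors, and it preserves effectivity. So it does not increase $\|\cdot\|'$.

Let $D\in\cC_\infty$ and let $t>\|D\|$ be rational.
Choose an effective $B\in\cC$ which is $\Q$-linearly equivalent to $tH+D$.
Then $D_{X'}\in W$ and
\[
D-D_{X'}=B-B_{X'}.
\]
Both $B$ and $B_{X'}$ are effective and have seminorm at most $2t$.
By \eqref{eq:ext}, $|\Lambda'(D-D_{X'})|\leq C_2t$, where $C_2$ does not depend on $D$ or $t$.
With \eqref{eq:W} this gives $|\Lambda(D)|\leq(C_1+C_2)t$, which proves the estimate on $\cC_\infty$.
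It extends to real coefficients, since both sides are continuous on finite-dimensional subspaces.
\end{proof}

\section{Algebraicity of the first dynamical degree}\label{sec:proofs}

\subsection{Removing the period}\label{subsec:proofA}

\begin{prop}\label{prop:field}
We have $\Q(\lambda)=F$.
\end{prop}
\begin{proof}
Let $\sigma:\Q(\lambda)\to\C$ be an embedding which is the identity on $F$, and put $\lambda'=\sigma(\lambda)$.
Then $\lambda'^k=\beta$, so $|\lambda'|=\lambda$. We must show that $\lambda'=\lambda$.

Choose a $\Q(\lambda)$-linear map $\pi:\R\to\Q(\lambda)$ with $\pi(\ell(H))=1$.
Define a $\Q$-linear form $\Lambda:\cC_\infty\to\C$ by $\Lambda=\sigma\circ\pi\circ\ell$.
By Proposition \ref{prop:gap}(1),
\[
\Lambda(H)=1,\qquad\Lambda(f^*D)=\lambda'\Lambda(D),\qquad\Lambda(D)=0\ \text{ if }\|D\|=0.
\]
Proposition \ref{prop:perron} applies to each $v_i$. So $v_i=t_i\widetilde v_i$, where $t_i>0$ and $\widetilde v_i$ takes its values in $F$.
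Since $\sigma\circ\pi$ is $F$-linear and $\ell=\sum_iv_i$ on $\cC_\infty$, we get
\[
\Lambda=\sum_i\sigma(\pi(t_i))\,\widetilde v_i\qquad\text{on }\cC_\infty.
\]
Hence Proposition \ref{prop:continuity} applies to the $\R$-linear extension of $\Lambda$.

Take $D=f^*H-\lambda H\in\cC_\infty\otimes\R$. Then $\ell(D)=0$, and Proposition \ref{prop:gap}(2) gives
\[
|\lambda'-\lambda|\,\lambda^n=\bigl|\Lambda((f^n)^*D)\bigr|\leq C\,\|(f^n)^*D\|=O(\mu^n).
\]
As $\mu<\lambda$, we conclude that $\lambda'=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:eigen-intro}]
By Lemma \ref{lem:base}, we may assume that $K$ is algebraically closed.
By Propositions \ref{prop:perron} and \ref{prop:field}, $\lambda$ is an algebraic integer and $[\Q(\lambda):\Q]=[F:\Q]=r\leq d$.
The map $\alpha\mapsto\alpha^k$ is a bijection from the conjugates of $\lambda$ to those of $\beta$.
Taking $k$-th roots in Proposition \ref{prop:perron} shows that $\lambda$ is a Perron number and proves \eqref{eq:conjugates}.
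Theorem \ref{thm:eigen-intro} follows from Propositions \ref{prop:eigen}, \ref{prop:perron} and \ref{prop:field}.
\end{proof}

\subsection{Algebraic tori}
Now let $K$ be any field. A nonsingular matrix $M\in M_d(\Z)$ defines a dominant monomial endomorphism $f_M$ of $\G_m^d$.
By Favre--Wulcan \cite{FW} and Lin \cite{Lin}, $\lambda_j(f_M)$ is the spectral radius of $\bigwedge^jM$.
The degrees of $f_M^n$ are mixed volumes of polytopes, so this does not depend on $K$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) One inclusion is Theorem \ref{thm:A}.
Conversely, let $\lambda$ be a Perron number of degree $r\leq d$.
Let $M$ be the direct sum of the companion matrix of its minimal polynomial and the identity matrix of size $d-r$.
Then $\lambda$ is a simple eigenvalue of $M$, and all the other eigenvalues have smaller modulus.
So $\lambda_1(f_M)=\lambda$ and $\lambda_2(f_M)<\lambda^2$.
If $r=d$, then $\lambda_j(f_M)=|\alpha_1\cdots\alpha_j|$ for all $j$.

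(2) We construct a monic polynomial $Q\in\Z[x]$ of degree $d$ such that:
\begin{enumerate}
\item[(i)] the Galois group of $Q$ is the symmetric group $S_d$;
\item[(ii)] $Q\equiv(x-p)(x-1)\cdots(x-d+1)\pmod{p^2}$ for some prime $p>d$;
\item[(iii)] the roots of $Q$ of largest modulus are two non-real numbers $\alpha$ and $\overline\alpha$.
\end{enumerate}
By van der Waerden's classical argument, (i) follows from prescribing the reduction of $Q$ modulo three suitable primes. We take $p$ different from these, so that (i) and (ii) follow from compatible congruences.
Let $Q_0$ be a real monic polynomial of degree $d$ with simple roots which satisfies (iii).
For $t>0$, change the non-leading coefficients of $t^dQ_0(x/t)$ by bounded amounts, so as to obtain an integer polynomial $Q$ satisfying the congruences.
As $t\to\infty$ we have $t^{-d}Q(tx)\to Q_0(x)$. So (iii) holds for large $t$.

Let $M$ be the companion matrix of $Q$. Then $\lambda_1(f_M)=|\alpha|$ and $\lambda_2(f_M)=|\alpha|^2$.
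By (iii), every product of two distinct roots other than $\alpha\overline\alpha$ has smaller modulus. So, by (i), $\alpha\overline\alpha$ has degree $d(d-1)/2$.

By (ii) and Hensel's lemma, $Q$ splits over $\Z_p$. One of its roots has valuation $1$ and the others are units.
By (i), the splitting field can be embedded in $\Q_p$ so that $\alpha$ becomes the root of valuation $1$.
Then $\alpha\overline\alpha$ has valuation $1$, so it is not a square in the splitting field.
Hence $|\alpha|$ has degree $d(d-1)$.
\end{proof}

\subsection{Automorphisms of threefolds}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For a twisted automorphism $f$ of a threefold, the projection formula gives $\lambda_j(f^{-1})=\lambda_{3-j}(f)$. In particular $\lambda_3=1$.
Replacing $f$ by $f^{-1}$ if necessary, we may assume $\lambda_1\geq\lambda_2$.
There is nothing to prove if $\lambda_1=1$.

Otherwise $\lambda_1^2>\lambda_2$, and Theorem \ref{thm:A} applies.
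The number $\lambda_1$ is an algebraic integer of degree $r\leq3$, and its other conjugates have modulus at most $\lambda_2/\lambda_1\leq1$.
A conjugate $\alpha$ of modulus $1$ would be non-real, with $\overline\alpha=\alpha^{-1}$. Then $\lambda_1$, $\lambda_1^{-1}$, $\alpha$ and $\overline\alpha$ would be four distinct conjugates, which is impossible.
So $\lambda_1$ is a Pisot number.
If $r=3$, its norm has absolute value at most $\lambda_3=1$, so it is a unit.

Finally, log-concavity gives $\lambda_2^2\geq\lambda_1$.
If the inequality is strict, Theorem \ref{thm:A} applies to $f^{-1}$, and $\lambda_2$ is an algebraic integer of degree at most $3$.
Otherwise $\lambda_2=\sqrt{\lambda_1}$ is an algebraic integer of degree at most $6$.
\end{proof}

Both degree bounds in Corollary \ref{cor:C} are attained.
Let $M$ be the companion matrix of $x^3-x-1$, and let $\rho$ be the real root of this polynomial.
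Then $f_M$ is an automorphism of $\G_m^3$ with $\lambda_1=\rho$ and $\lambda_2=\sqrt\rho$.
The latter has degree $6$, because $\rho$ reduces to the non-square $2\in\mathbf F_5$ modulo a prime of $\Z[\rho]$ above $5$.

\begin{rmq}\label{rmq:open}
Theorem \ref{thm:B} suggests the following statement, with no hypothesis on $\lambda_2$: the first dynamical degrees of dominant twisted endomorphisms of affine varieties of dimension $d$ are exactly the spectral radii of nonsingular matrices in $M_d(\Z)$.
Theorem \ref{thm:A} proves this for all maps with $\lambda_1^2>\lambda_2$.
It also holds when $\lambda_1^d=\lambda_d$, because $\lambda_d$ is an integer, and hence it holds for $d=2$.
We have not proved it in general.
Any proof must go beyond periodic eigenvaluations: for the maps of Theorem \ref{thm:B}(2) there is no nontrivial valuation $v$ with $f^k_*v=\lambda^kv$, since $\lambda^{2k}=(\alpha\overline\alpha)^k$ has degree $d(d-1)/2>d$ as soon as $d\geq4$.
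\end{rmq}

\end{document}
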